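# On the frequency of sporadic Picard rank jumps of $K3$ surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often the geometric Picard rank of a $K3$ surface over $\mathbb F_p$ is larger than parity and the jump character require. For every polarising lattice of rank at most eight, this happens with probability $(c(p)+o(1))/\sqrt p$, where $c(p)$ is built from explicit local densities. As an application, the $\sqrt B/\log B$ law predicted by Costa and Tschinkel holds for almost all quartic surfaces over $\mathbb Q$ in a large box.

## 1. Introduction

Consider a $K3$ surface $S$ over $\mathbb Q$ of geometric Picard rank $r$, without real or complex multiplication. Two mechanisms force the rank to grow modulo a good prime $p$.

i) The rank over $\overline{\mathbb F}_p$ is even. For odd $r$, it is therefore at least $r+1$.

ii) For even $r$, it is at least $r+2$ whenever the *jump character* $\tau_S$ of E. Costa, A.-S. Elsenhans, and J. Jahnel [CEJ] takes the value $-1$ at $p$. This character is the determinant of Frobenius on the transcendental part of the cohomology.

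Call $p$ *sporadic* if $r$ is odd and the rank exceeds $r+1$, or if $r$ is even, $\tau_S(p)=1$, and the rank exceeds $r$. For $r=1$, the experiments of E. Costa and Yu. Tschinkel [CT] suggest that a proportion $c_S/\sqrt B$ of the primes up to $B$ is sporadic. This is the $K3$ analogue of the Lang–Trotter conjecture on supersingular primes [LT].

The work of F. Charles [Ch] implies that the sporadic primes have density zero. Every $K3$ surface over a number field has infinitely many jump primes [SSTT, Tay], but that theorem gives no information on sporadic primes when forced jumps exist. In this article, we prove the predicted law on average, in both parities.

Let $M$ be an even lattice of signature $(1,r-1)$, with $r\le8$. Fix $h\in M$ of positive square and not orthogonal to any root. Let $\mathcal F_M$ be the moduli stack of $K3$ surfaces $S$ with a primitive embedding $M\hookrightarrow\operatorname{Pic}S$ making $h$ ample. It has dimension $n=20-r$. For $S\in\mathcal F_M(\mathbb F_p)$, let $\tau(S)$ be the determinant of Frobenius on $M^\perp\subset H^2_{\text{ét}}(S_{\overline{\mathbb F}_p},\mathbb Q_\ell(1))$, and define *sporadic* as above.

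**Theorem A (Theorem 2.6.2).** *As $p\to\infty$, the proportion of sporadic surfaces in $\mathcal F_M(\mathbb F_p)$ is*
$$\frac{c_M(p)+o(1)}{\sqrt p}.$$
*Here, $c_M(p)$ is given by formula (6). It lies between two positive constants and has a mean value $\overline c_M>0$ over the primes.*

*Larger jumps.* Further increases of the rank are much rarer.

**Theorem B (Theorem 2.4.2).** *If $r$ is even, consider only surfaces with $\tau(S)=1$.*

a) *At most $O(p^{n/2+\varepsilon})$ surfaces in $\mathcal F_M(\mathbb F_p)$ share one zeta function.*

b) *For odd $r$, the proportion of surfaces of geometric Picard rank at least $r+1+2k$ is $O(p^{1/2-k+\varepsilon})$. For even $r$, the proportion of rank at least $r+2k$ is $O(p^{1-k+\varepsilon})$.*

*An application. Surfaces over $\mathbb Q$.*

**Theorem C (Theorem 3.1).** *Consider the quartic surfaces, the double sextics, or the quartic surfaces containing a fixed line, with integer coefficients in $[-H,H]$. Let $B\to\infty$ and $H/B^2\to\infty$. Then all but a proportion $o(1)$ of them have*
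$$(2\overline c_M+o(1))\,\frac{\sqrt B}{\log B}$$
*sporadic primes up to $B$, where $M$ is the generic Picard lattice of the family.*

In the third family, $r=2$. There, the theorem counts exactly the jump primes that the jump character leaves unexplained.

The conjecture for an individual surface is not proved here. Nor do we prove lower bounds in Theorem B.b) for $k\ge2$.

*The method and earlier work.* For elliptic curves, the analogue of Theorem C is due to É. Fouvry and M. R. Murty [FM]. For split abelian surfaces, J. Achter and E. Howe [AH] obtained the order $p^{-1/2}$ up to logarithmic factors.

We write the number of surfaces with a given Frobenius polynomial as a product of local densities, following [Ge, FLN, AAGG], and average these products in the manner of [DKS]. Almost all sporadic surfaces turn out to lie on one or two hyperplanes in the space of Frobenius invariants.

Two further arguments are needed. First, the other sporadic surfaces include those with singular Frobenius class. To control them, we bound normalised semisimple orbital integrals by a constant independent of the prime. The bounds in [ST] lose a power of the prime. Second, endoscopic terms occur on the hyperplanes, and we show that they almost always vanish.

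*Notation.* Points of stacks are counted with weight $1/\#\mathrm{Aut}$. Implied constants depend only on $M$, $h$, and $\varepsilon$. The prime $p$ is sufficiently large, and $\ell$ denotes a prime.

## 2. Counting $K3$ surfaces over $\mathbb F_p$

### 2.1. The point counting formula

Let $\Lambda$ be the orthogonal complement of $M$ in the $K3$ lattice, with the sign of the form reversed. As $r\le8$, it is well defined and has two hyperbolic planes as an orthogonal summand [Ni]. Put
$$q(x)=\tfrac12(x,x),\quad V=\Lambda\otimes\mathbb Q,\quad N=n+2,\quad g=\lfloor N/2\rfloor,\quad \Delta=\det\Lambda .$$
Let $j=1$ for odd $N$ and $j=2$ for even $N$. Then $n/2=g-j/2$. We write $s_v$ for the reflection in a vector $v$.

Let $K_0\subset\mathrm{SO}(\Lambda\otimes\widehat{\mathbb Z})$ be the subgroup acting trivially on $\Lambda^\vee/\Lambda$. For even $N$, put $K'=K_0$. For odd $N$, put $K'=K_0\cup(-s_v)K_0$, where $v\in\Lambda$ and $q(v)=1$. Let $\mathcal S$ be the Shimura stack of $\mathrm{SO}(V)$ at level $K'$, spread out over an open part of $\operatorname{Spec}\mathbb Z$. A point $x\in\mathcal S(\mathbb F_p)$ has a Frobenius $F_x\in\mathrm{SO}(V_{\mathbb Q_2})$.

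**Lemma 2.1.1.** *One has $\#\mathcal F_M(\mathbb F_p)\sim p^n$. There is a dense open substack $\mathcal S^\circ\subset\mathcal S$ with the following property. Let $\mathcal P$ be a set of characteristic polynomials that is stable under $F\mapsto-F$. Then the number of $S\in\mathcal F_M(\mathbb F_p)$ with polynomial on $M^\perp$ in $\mathcal P$, and with $\tau(S)=1$ if $N$ is even, is $1/j$ times the number of $x\in\mathcal S^\circ(\mathbb F_p)$ with polynomial in $\mathcal P$.*

**Proof.** Let $\widetilde{\mathcal F}\to\mathcal F_M$ be the double cover trivialising $\det M^\perp$. The period map is an open immersion, defined over $\mathbb Q$, of $\widetilde{\mathcal F}$ into the Shimura stack of level $K_0$, and it identifies the $2$-adic local systems ([MP, §5], [Tae, §5], [Ac, §5]). This spreads out. The target is geometrically connected, so Lang–Weil gives the first claim.

For even $N$, the surfaces with $\tau=1$ are those that lift to $\widetilde{\mathcal F}(\mathbb F_p)$, and each lifts twice. For odd $N$, the deck transformation is the action of $-s_v$. Average the counts for $\widetilde{\mathcal F}$ and for its twist by this involution. The two Frobenii agree up to sign. $\square$

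Let $G=\mathrm{GSpin}(V)$, with $Z=\mathbb G_m$ the kernel of $G\to\mathrm{SO}(V)$ and $\nu$ the spinor similitude. Let $\widetilde K\subset G(\mathbb A_f)$ be the preimage of $K'$. Let $K=\prod K_\ell$ consist of the elements above $K_0$ with $\nu\in\widehat{\mathbb Z}^*$. Then $\nu(K)=\widehat{\mathbb Z}^*$, and $K_\ell=G(\mathbb Z_\ell)$ is hyperspecial for $\ell\nmid2\Delta$.

Choose representatives $\mathcal W\ni1$ for the finite group $\widetilde K/\mathbb Q^*K$, with trivial components at all $\ell\nmid2\Delta$. We may assume that $\nu(w)\in a(w)\widehat{\mathbb Z}^*$ for a positive divisor $a(w)$ of $2\Delta$. Given $w$, put $m=a(w)p$.

An element $\gamma\in G$ has eigenvalues $z_1^{\pm1},\dots,z_g^{\pm1}$ on $V$, together with $1$ if $N$ is odd. Put $y_i=z_i+z_i^{-1}$ and
$$P_\gamma(X)=\prod_i(X-y_i)=X^g-e_1X^{g-1}+\cdots .$$
By the Tate conjecture [Hu, Chapter 17], the geometric Picard rank of a surface with polynomial $P_\gamma$ is
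$$r+(2-j)+2\,\#\{i\mid z_i\text{ is a root of unity}\}.\tag{1}$$

Let $t_+$ be the character of the $2^g$-dimensional spin representation. For even $N$, let $t_-$ be $\sqrt{(-1)^g\Delta}$ times the difference of the half-spin characters. For odd $N$, everything concerning $t_-$ is to be omitted. These functions are defined over $\mathbb Q$, and
$$t_+^2=\nu\prod_i(2+y_i),\qquad t_-^2=\Delta\nu\prod_i(2-y_i).\tag{2}$$
Together with $\nu$, the map
$$\chi=(t_+,t_-,e_1,\dots,e_{g-j})\colon G\longrightarrow\mathbb A^g$$
is the Steinberg map over $\mathbb Z[1/2\Delta]$ [St]. Hence, geometric semisimple classes with $\nu=m$ correspond to points $c\in\mathbb A^g$. Call $c$ *regular* if the Weyl discriminant $D(c)$ is nonzero, and *elliptic* if $c$ is real and all $y_i\in[-2,2]$.

Fix a neat open subgroup $K''\subset K$ that is normal in $\widetilde K$. Then $\mathrm{Sh}_{K''}(G)\to\mathcal S$ is a Galois cover with group $\widetilde K/\mathbb Q^*K''$. For $b\in wK/K''$, count the fixed points of $\mathrm{Frob}\circ b$ on $\mathrm{Sh}_{K''}(G)(\overline{\mathbb F}_p)$ whose image in $\mathcal S(\mathbb F_p)$ has polynomial $P$. Let $\mathfrak m_w(P)$ be the average of this count over $b$. Then
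$$\#\{x\in\mathcal S(\mathbb F_p)\text{ with polynomial }P\}=\frac1{\#\mathcal W}\sum_w\mathfrak m_w(P),\qquad \sum_P\mathfrak m_w(P)\sim p^n.\tag{3}$$
The second formula is Lang–Weil for a twisted form of the geometrically connected stack $\mathrm{Sh}_K(G)$.

Put $f_\ell=1_{w_\ell K_\ell}$ for $\ell\ne p$, and $f_p=1_{K_p\mu(p)K_p}$. Here, $\mu$ is the minuscule Hodge cocharacter, normalised by $\nu(\mu(p))=p$. The opposite convention inverts all elements below and leaves $P$ unchanged.

**Theorem 2.1.2 (Kottwitz's formula; Kisin–Shin–Zhu, Lee).** *One has $\mathfrak m_w(P)=\sum\mathfrak m_w(\gamma_0)$, summed over the stable classes of $\mathbb R$-elliptic $\gamma_0\in G(\mathbb Q)$ with $P_{\gamma_0}=P$, where*
$$\mathfrak m_w(\gamma_0)=\frac{\#\mathfrak K(I/\mathbb Q)}{\operatorname{vol}(\mathbb R_{>0}\backslash I^c(\mathbb R))}\sum_{\alpha(\gamma_0;(\gamma_\ell))=1}\ \prod_\ell O_{\gamma_\ell}(f_\ell).$$
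*Here, $I$ is the centraliser of $\gamma_0$, and $I^c$ is its real inner form that is compact modulo $Z$. The $\gamma_\ell$ run through the classes in $G(\mathbb Q_\ell)$ stably conjugate to $\gamma_0$, with $(\gamma_\ell)$ adelic. The Kottwitz invariant $\alpha$ takes values in the dual of the finite group $\mathfrak K(I/\mathbb Q)$. The measure on $I(\mathbb A)$ is the Tamagawa measure, and $\operatorname{vol}K=1$.*

This is [K90, §§3–4], established in [KSZ, Theorem 2 and its proof] and [Le, §1.1]. We use it as a count of fixed points. The cited theorems are phrased for traces on cohomology and assume a large power of Frobenius. That assumption serves only to equate traces with sums over fixed points, while the count itself holds for every power. Varying the coefficient system separates the polynomials $P$. Over the prime field, the twisted orbital integral at $p$ is an ordinary one.

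Only classes with $\nu(\gamma_0)=m$ contribute, since $\nu>0$ on $\mathbb R$-elliptic elements.

For a semisimple $\gamma$ with centraliser $I$, let $Y_\gamma=G/I$ be its geometric class and $D_\gamma=\det(1-\operatorname{Ad}\gamma\mid\operatorname{Lie}G/\operatorname{Lie}I)$. Let $\omega_G$ and $\omega_I$ be the invariant top forms given by Chevalley bases over the algebraic closure. They are unique up to sign. Put $\omega_\gamma=\sqrt{D_\gamma}\,\omega_G/\omega_I$ and
$$J_\ell(\gamma)=\frac{1-1/\ell}{\operatorname{vol}(K_\ell,|\omega_G|)}\int_{Y_\gamma(\mathbb Q_\ell)}f_\ell\,|\omega_\gamma|_\ell .$$

Let $\sigma$ be the Artin representation on the characters of $I/Z$. The Tamagawa measure is
$$L(1,\sigma)^{-1}\,|\omega_I|_\infty\prod_\ell(1-1/\ell)^{-1}L_\ell(1,\sigma)\,|\omega_I|_\ell .$$
The product formula for $D_{\gamma_0}$ therefore gives
$$\mathfrak m_w(\gamma_0)=C_I\,\#\mathfrak K(I/\mathbb Q)\,\theta\,|D_{\gamma_0}|_\infty^{1/2}\,L(1,\sigma)\prod_\ell\frac{J_\ell(\gamma_0)}{L_\ell(1,\sigma)}.\tag{4}$$
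Here, $\theta\in[0,1]$ is the fraction of the adelic integral carried by the classes with $\alpha=1$. The constant $C_I>0$ takes only finitely many values, and it is the same for all regular $\gamma_0$.

### 2.2. Local estimates away from $p$

The last step of the next proof is the volume estimate of Serre and Oesterlé, cf. [Oe].

**Lemma 2.2.1.** *Let $\mathbf H$ be a split reductive group over $\mathbb Z$ with simply connected derived group. Let $E/\mathbb Q_\ell$ be of degree at most $d$, and let $H$ be a $\mathbb Q_\ell$-group with an isomorphism $H_E\cong\mathbf H_E$. Then, for $\gamma\in H(\mathbb Q_\ell)$ semisimple and $z\in H(E)$ central,*
$$\int_{Y_\gamma(\mathbb Q_\ell)\cap z\mathbf H(\mathcal O_E)}|\omega_\gamma|\le C,$$
*where $C$ depends only on $\mathbf H$ and $d$.*

**Proof.** *First step.* Integral charts.

We may assume that the domain is nonempty, and we translate by $z^{-1}$. After an extension of $E$ of bounded degree, the class contains an element $s$ of the split torus, and $s$ is integral. Let $I$ be its centraliser. Let $\mathbf H_1$ be the smallest Levi subgroup containing $I$, and let $\mathbf H_1\mathbf U$ and $\mathbf H_1\overline{\mathbf U}$ be opposite parabolic subgroups.

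The centres of $I$ and $\mathbf H_1$ have the same neutral component. Thus, $s=z_1s_0$, with $z_1$ integral and central in $\mathbf H_1$, and $s_0$ in a fixed finite set of torsion elements. Let $Y_0$ be the $\mathbf H_1$-class of $s_0$. The map
$$\psi\colon\overline{\mathbf U}\times Y_0\times\mathbf U\to Y_\gamma,\qquad(\bar u,o,u)\mapsto\bar u\,z_1ou\,\bar u^{-1}$$
is an open immersion over $E$.

Every point of $Y_\gamma(E)$ lies in a distinguished $E$-rational conjugate of $\mathbf H_1\mathbf U$, and the flag variety is proper. Hence, the Weyl translates of $\psi$, applied to points with integral coordinates, cover all integral points of $Y_\gamma$.

*Second step.* The form is bounded in these charts.

The map $v\mapsto(z_1o)^{-1}v(z_1o)v^{-1}$ on $\mathbf U$ has Jacobian $\det(\operatorname{Ad}s^{-1}-1\mid\operatorname{Lie}\mathbf U)$. Up to a unit, this is the part of $\sqrt{D_\gamma}$ coming from the roots outside $\mathbf H_1$. Consequently,
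$$\psi^*\omega_\gamma=\text{unit}\cdot d\bar u\wedge\omega_{s_0}\wedge du .$$
The form $\omega_{s_0}$ is one of finitely many regular forms on fixed affine varieties over a number field. So $\psi^*\omega_\gamma$ is the restriction of a polynomial form on an affine space $\mathbb A^R$. Its coefficients are bounded on $\mathcal O_E^R$, independently of $\ell$.

*Third step.* Conclusion.

Identify $\mathcal O_E^R$ with $\mathbb Z_\ell^{R'}$. Then $\psi^{-1}$ maps the relevant part of $Y_\gamma(\mathbb Q_\ell)$ into a $\mathbb Q_\ell$-subvariety $Y'\subset\mathbb A^{R'}$ of dimension $e=\dim Y_\gamma$. The degree of $Y'$ is bounded by Bézout's theorem, since the at most $[E:\mathbb Q_\ell]$ conjugates of $\psi^{-1}$ are rational maps of bounded degree.

By the second step, $|\omega_\gamma|\ll\sum|dx_{i_1}\wedge\dots\wedge dx_{i_e}|$ on $Y'(\mathbb Q_\ell)\cap\mathbb Z_\ell^{R'}$. A coordinate projection to $\mathbb Z_\ell^e$ has at most $\deg Y'$ isolated points in each fibre. Therefore, each summand has integral at most $\deg Y'$. $\square$

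For $\ell\ne p$, push the invariant probability measure on $\{\gamma\in w_\ell K_\ell\mid\nu(\gamma)=m\}$ forward under $\chi$. Let $\delta_\ell$ be the resulting density on $\mathbb Z_\ell^g$. It is locally constant on the regular locus. By the Weyl integration formula, $J_\ell=\kappa_\ell\delta_\ell$ there, cf. [FLN, §3]. The constant $\kappa_\ell>0$ depends only on $\ell$ and $w$, and it is $1$ for $\ell\nmid2\Delta$.

**Proposition 2.2.2.** *Let $\ell\ne p$.*

a) *One has $J_\ell(\gamma)\ll1$ for every semisimple $\gamma$.*

b) *Suppose that $\ell\nmid2\Delta$ and that $D_\gamma$ is an $\ell$-adic unit. Then $J_\ell(\gamma)\le L_\ell(1,\sigma)(1+O(\ell^{-2}))$. For regular $c\in\mathbb Z_\ell^g$ with $\ell\nmid D(c)$, one has $\delta_\ell(c)=L_\ell(1,\sigma)$.*

c) *One has $\delta_\ell(c)=1+O(1/\ell)$ for every regular $c\in\mathbb Z_\ell^g$.*

**Proof.** a) For $\ell\nmid2\Delta$, apply Lemma 2.2.1 with $E$ unramified quadratic. For $\ell\mid2\Delta$, the set $w_\ell K_\ell\cap\{\nu=m\}$, divided by $\sqrt m$, lies in a fixed bounded subgroup of the spin group over a fixed extension. After a further extension, that subgroup lies in a hyperspecial one [Se, Proposition 8]. The lemma applies again.

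b) If $Y_\gamma$ meets $K_\ell$, then the intersection is the set of $\mathbb Z_\ell$-points of a smooth model $G/I$ with $I$ reductive [K86, Proposition 7.1]. Thus, $J_\ell=(1-1/\ell)\ell^{\dim I}/\#I(\mathbb F_\ell)$. The formula for the order of a finite reductive group gives both claims.

c) The map $(\chi,\nu)$ is flat [St]. Its geometric fibres are bundles over semisimple classes with a unipotent variety as fibre, so they have rational singularities [He].

For such a morphism, of relative dimension $e$, [CGH, Theorem A] states the following. For large $\ell$, the number of points of a fibre modulo $\ell^k$, divided by $\ell^{ke}$, differs from the corresponding quotient for $k=1$ by $O(1/\ell)$. This holds uniformly in $k$ and in the fibre.

By Steinberg's count of unipotent elements, the fibre over the class of $s$ has $\#G(\mathbb F_\ell)\,\ell^{\dim I-\operatorname{rk}I}/\#I(\mathbb F_\ell)$ points over $\mathbb F_\ell$, where $I$ centralises $s$. This is $\ell^e(1+O(1/\ell))$. Small $\ell$ are covered by a). $\square$

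### 2.3. The estimate at $p$

Call $c$ *integral* if $t_\pm$ and $pe_1,\dots,pe_{g-j}$ are integers. Use these integers as coordinates. The elliptic integral points then lie in a box whose sides have lengths $\asymp\sqrt p$ in $j$ directions and $\asymp p$ in the other $g-j$. This box contains $\asymp p^{n/2}$ integral points.

**Proposition 2.3.1.**

a) *If $\mathfrak m_w(\gamma_0)\ne0$, then $pP_{\gamma_0}\in\mathbb Z[X]$, the point $\chi(\gamma_0)$ is integral, and $J_p(\gamma_0)\ll p^{n/2}$.*

b) *If $c$ is regular and integral, and $p$ does not divide the integer $pe_1$, then $J_p(c)=p^{n/2}(1+O(1/p))$.*

**Proof.** *First step.* Integrality.

Elements of $w_\ell K_\ell$ preserve $\Lambda_\ell$. An element of $K_p\mu(p)K_p$ has elementary divisors $p^{-1},1,\dots,1,p$ on $\Lambda_p$, so $p$ times each of its exterior powers is integral. Hence, $pP_{\gamma_0}\in\mathbb Z[X]$, and $t_\pm\in\mathbb Z$ by (2).

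*Second step.* Some eigenvalue is not a $p$-adic unit.

Decompose $V_{\mathbb Q_p}=V_+\oplus V_0\oplus V_-$ according to the sign of the valuation of the eigenvalues, and put $d=\dim V_+$. The centraliser lies in the Levi subgroup $G'=\mathrm{GL}(V_+)\times\mathrm{GSpin}(V_0)$. The rational classes in the stable class are the same for $G$ and $G'$, by Witt's theorem.

By parabolic descent, $J_p$ is the corresponding integral on $G'$ of the constant term of $f_p$. As $\mu$ is minuscule, the Satake transform [K84, §2] shows that this constant term is
$$p^{n/2}\sum_{\mu'}p^{-\langle\rho_{G'},\mu'\rangle}\,1_{G'(\mathbb Z_p)\mu'(p)G'(\mathbb Z_p)},$$
summed over the $G'$-dominant rational conjugates $\mu'$ of $\mu$.

Only the term with determinant of valuation $1$ on $V_+$ can contribute. For it, $\langle\rho_{G'},\mu'\rangle=(d-1)/2$, and the characteristic polynomial on $V_+$ is Eisenstein. It generates the maximal order of a field $E$, so there is only one stable lattice up to $E^*$. Moreover,
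$$\operatorname{vol}\mathcal O_E^*\asymp|\operatorname{disc}E|_p^{1/2},\qquad |D|_p^{1/2}=|\operatorname{disc}E|_p^{1/2}\,p^{(d-1)/2},$$
where $D$ is taken in $\mathrm{GL}(V_+)$. The $\mathrm{GL}$-factor thus contributes $O(1)$. So does the other factor, by Lemma 2.2.1. This gives a) in the present case.

In the situation of b), the class meets $G(\mathbb Q_p)$, as $G$ is quasi-split at $p$ [K82, Theorem 4.1]. By (2), $pP$ is $p$-integral, and its Newton polygon shows that $d=1$. After division by $\mu'(p)$, the component in $\mathrm{GSpin}(V_0)$ has integral invariants. Write $\Lambda$ as the sum of a hyperbolic plane and a lattice $\Lambda_0$. Then $V_0\cong\Lambda_0\otimes\mathbb Q_p$, and b) follows from Proposition 2.2.2.c), applied to $\Lambda_0$.

*Third step.* All eigenvalues are $p$-adic units.

By Kronecker's theorem, the image $F\in\mathrm{SO}(V)$ has finite order. This order is bounded, hence prime to $p$, and $|D_{\gamma_0}|_p=1$. There are boundedly many rational classes at $p$. For each of them, we have to bound
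$$\sum_A\operatorname{vol}(\operatorname{Stab}A)^{-1}.$$
Here, $A$ runs through the self-dual lattices with $[A:A\cap FA]=p$, modulo $(I/Z)(\mathbb Q_p)$. We attach a vertex lattice to $A$, as in the study of supersingular loci, cf. [HP].

Write $F=s_vk$, with $k\in\mathrm O(A)$ and $v\in A$ primitive such that $\operatorname{ord}_pq(v)=1$. Then
$$\frac{\det(X-F)}{\det(X-k)}=1+q(v)^{-1}\sum_{i\ge1}(k^iv,v)X^{-i}.$$
The left side has integral coefficients. So the vectors $k^iv$ span a totally isotropic subspace of $A/pA$, of dimension $d$, say. Let $A^\flat\subset A$ be the preimage of its orthogonal complement. Then $A^\flat=\bigcap_iF^iA$ and $p(A^\flat)^\vee\subset A^\flat$.

The space $W=(A^\flat)^\vee/A^\flat$ has dimension $2d$. In it, $\bar A=A/A^\flat$ is maximal isotropic, $\bar A\cap F\bar A$ has codimension one in $\bar A$, and $\bigcap_iF^i\bar A=0$. The intersections $\bar A\cap\dots\cap F^i\bar A$ therefore lose one dimension at each step. For $i=d-1$, they give a line $\langle u\rangle$. The vectors $u,\dots,F^{1-d}u$ span $\bar A$, and $u$ is a cyclic vector of $W$.

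It follows that $F$ has distinct eigenvalues on $W$. Its determinant on $W$ is $-1$, as it interchanges the two families of maximal isotropic subspaces. Thus, both $1$ and $-1$ occur.

In eigencoordinates, the equations $(u,F^iu)=0$, for $0\le i<d$, are $d$ independent linear conditions on the $d+1$ products $u_\lambda u_{1/\lambda}$. Hence, $u$ lies on a cone of dimension $d$ and of bounded degree. A given $A^\flat$ consequently arises from $O(p^{d-1})$ lattices $A$.

Decomposing into isotypic components shows that there are boundedly many $A^\flat$ modulo the centraliser. Choose an $F$-stable Jordan decomposition $A^\flat=A_0\perp A_1$, with $A_0$ unimodular and $A_1$ $p$-modular of rank $2d$. The Lie lattice of the stabiliser consists of the $F$-invariants in
$$\mathfrak{so}(A_0)\oplus\mathfrak{so}(A_1)\oplus(A_0\otimes A_1).$$
The trace form is unimodular on the first two summands and $p$-modular on the third. As the eigenvalues on $A_1$ are distinct, the invariants in the third have rank at most $\operatorname{rk}A_0=N-2d$. The stabiliser therefore has volume $\gg p^{-(N-2d)/2}$. Altogether,
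$$J_p\ll p^{d-1+(N-2d)/2}=p^{n/2}.\qquad\square$$

### 2.4. Upper bounds

**Proposition 2.4.1.** *For every $\gamma_0$, regular or not, one has $\mathfrak m_w(\gamma_0)\ll p^{n/2+\varepsilon}$.*

**Proof.** We use (4). The factors $\#\mathfrak K$ and $|D_{\gamma_0}|_\infty$ are bounded. A bounded power of $p$ times $D_{\gamma_0}$ is a nonzero integer of size $p^{O(1)}$. By Proposition 2.2.2, the product over $\ell\ne p$ is thus $O(p^\varepsilon)$. The factor at $p$ is $O(p^{n/2})$.

Finally, $I/Z$ is a product of special orthogonal and unitary groups, and $\gamma_0$ is $\mathbb R$-elliptic. So $L(s,\sigma)$ is a product of Hecke $L$-functions of nontrivial quadratic characters of CM extensions. Their degrees are bounded and their conductors are $p^{O(1)}$. Hence, $L(1,\sigma)\ll p^\varepsilon$. $\square$

**Theorem 2.4.2.** *The assertions of Theorem B hold. Moreover, the classes having some $z_i$ a root of unity, but not satisfying $t_+=0$ or $t_-=0$, contribute $O(p^{n-1+\varepsilon})$ points to $\mathcal S(\mathbb F_p)$.*

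**Proof.** By (2), each polynomial $P$ comes from at most four classes. This proves Theorem B.a).

If at least $k$ of the $z_i$ are roots of unity, then $P$ has a monic integral factor of degree at least $k$, taken from a fixed finite list. By Gauss's lemma, $p$ times the cofactor is integral, and its coefficients are $O(p)$. This leaves $O(p^{g-k})$ polynomials, and therefore $O(p^{n+j/2-k+\varepsilon})$ points. In view of (1), this is Theorem B.b).

For the last claim, $P$ has a root $y_0$ in a fixed finite set, where $y_0\ne-2$, and also $y_0\ne2$ if $N$ is even. Divide $P$ by $X+2$ or $X^2-4$, respectively. By (2), the remainder depends only on $t_\pm$. The coefficient $e_{g-j}$ enters only the constant term of the quotient. Thus, $P(y_0)=0$ determines $e_{g-j}$ from the other coordinates, and only $O(p^{n/2-1})$ classes remain. $\square$

### 2.5. Typical classes

Let $\Omega$ be either $\mathbb A^g$ or one of the hyperplanes $\Omega^\pm=\{t_\pm=0\}$. The general point of $\Omega^\pm$ is regular and has the double eigenvalue $\mp1$. A regular point $c$ determines a torus $T_c$ and an Artin representation $\sigma_c$ of dimension $g$, acting by signed permutations.

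Put $k_0=\mathbb Q$ for odd $N$, and $k_0=\mathbb Q(\sqrt{(-1)^g\Delta})$ for even $N$. Over $k_0$, the locus $\{\nu=m\}$ in a split maximal torus is a Galois cover of $\mathbb A^g$, with the Weyl group as its group. The divisor $\{z_1=\mp1\}$ in it is a Galois cover of $\Omega^\pm$, with its stabiliser as its group. Both covers are geometrically irreducible, since $z_1$ is a primitive character of the simply connected torus.

Call the group $\Gamma_\Omega$. For $\Omega=\mathbb A^g$, the signed permutation representation of $\Gamma_\Omega$ is irreducible. For $\Omega=\Omega^\pm$, it is the sum of a nontrivial character and an irreducible representation of dimension $g-1$.

We apply the Chebotarev theorem over finite fields to these covers. Uniformly in $m$, it gives the following for $c\in\Omega(\mathbb F_\ell)$ with $D(c)\ne0$.

i) The mean of $\operatorname{tr}\sigma_c(\mathrm{Frob}_\ell)$ is $O(\ell^{-1/2})$.

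ii) If $\ell$ is large and splits in $k_0$, then every conjugacy class of $\Gamma_\Omega$ is the Frobenius class for a proportion $\gg1$ of the points.

We also need a result of R. Lemke Oliver and A. Smith [LS, Theorem 1.9]. Fix $\eta\in(0,1)$ and a bound on the degree. There are $b_0,c_0>0$ such that all but $O(X^{2\eta})$ nontrivial Galois fields $E/\mathbb Q$ of discriminant at most $X$ satisfy
$$\Big|\sum_{\ell\le x}\psi(\mathrm{Frob}_\ell)\Big|\le\frac x{\log x}\,e^{-c_0\sqrt{\log x}}\qquad\text{for }x\ge(\log X)^{b_0},\tag{5}$$
for every faithful irreducible character $\psi$ of $\operatorname{Gal}(E/\mathbb Q)$.

The fields cut out by our representations $\sigma_c$ have discriminant $p^{O(1)}$. Choose $\eta$ so small that only $O(p^{1/10})$ fields in this range violate (5). Let $\mathcal E$ consist of these, together with the $O(1)$ quadratic fields unramified outside $2\Delta p$.

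**Definition 2.5.1.** An elliptic integral point $c\in\Omega$ is *typical* if

a) it is regular and $p\nmid pe_1$,

b) the image of $\operatorname{Gal}(\overline{\mathbb Q}/k_0)$ under $\sigma_c$ is $\Gamma_\Omega$, and

c) no irreducible constituent of $\sigma_c$ cuts out a field in $\mathcal E$.

**Lemma 2.5.2.** *Among the elliptic integral points of $\Omega$, the proportion of atypical ones is $O(p^{-1/8})$.*

**Proof.** Condition a) fails for a proportion $O(p^{-1/2})$. For the other conditions, cover the box by cubes of side $\sqrt p$. We apply the large sieve [Ga] with the primes $\ell\le p^{1/4}$ that split in $k_0$. If a proportion $\gg1$ of the residue classes is excluded for all but $O(\log p)$ of these primes, then a proportion $O(p^{-1/4}\log p)$ of the points survives.

A proper subgroup of $\Gamma_\Omega$ misses some conjugacy class. By ii), the sieve bound therefore applies to the failure of b).

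Now fix $E\in\mathcal E$ and one of the constituents. If this constituent cuts out $E$, then $E$ determines whether $\mathrm{Frob}_\ell$ acts trivially on it, for all $\ell$ unramified in $E$. By ii), either alternative excludes a proportion $\gg1$ of the residue classes. Summing over $\mathcal E$ gives $O(p^{1/10-1/4}\log p)$. $\square$

**Proposition 2.5.3 (Vanishing of the endoscopic term).** *If $\gamma_0$ has typical invariants and $\prod_\ell J_\ell(\gamma_0)$ has no zero factor, then $\#\mathfrak K\cdot\theta=1$ in (4).*

**Proof.** *First step.* The group $\mathfrak K$.

Let $T$ be the centraliser. As $G/G^{\rm der}=\mathbb G_m$, the dual of $\mathfrak K$ is the torsion subgroup of the Galois coinvariants of $X_*(T)$.

Suppose that Galois has $e$ orbits on the $g$ pairs $\{z_i^{\pm1}\}$, regarded as characters of $T$. Complex conjugation acts as $-1$ on $X_*(T/Z)$, so the coinvariants of this lattice are $(\mathbb Z/2)^e$. The torsion above injects into that group. Its image is the image of the coroot lattice, which is the subgroup of vectors with sum zero.

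For $\Omega=\mathbb A^g$, we have $e=1$, and the claim follows. For $\Omega=\Omega^\pm$, we have $e=2$ and $\#\mathfrak K=2$.

In the latter case, let $k$ be the quadratic field splitting the $(\mp1)$-eigenplane. Replacing $\gamma_\ell$ by a stable conjugate changes $\alpha$ by the image of their relative invariant in $H^1(\mathbb Q_\ell,T)$ [K90, §2]. The first coordinate of that invariant lies in $\mathbb Q_\ell^*/\mathrm N(k_\ell^*)$. It records the factor by which the form on the eigenplane is rescaled.

By Definition 2.5.1.c), some prime $\ell\nmid2\Delta p$ ramifies in $k$. It suffices to show that the two isometry classes of eigenplanes occupy equal measure in $Y_{\gamma_0}(\mathbb Q_\ell)\cap K_\ell$.

*Second step.* A symmetry at $\ell$.

An element $\gamma$ of this set splits $\Lambda_\ell=\Lambda_1\perp\Lambda_2$. Here, $\Lambda_1$ lifts the generalised $(\mp1)$-eigenspace modulo $\ell$. It is unimodular of even rank.

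Fix such a decomposition, and let $H\subset G$ be the preimage of $\mathrm{SO}(\Lambda_1)\times\mathrm{SO}(\Lambda_2)$. For all roots $\beta$ outside $H$, the number $1-\beta(\gamma)$ is a unit. So the measure on $Y_{\gamma_0}(\mathbb Q_\ell)\cap K_\ell$ is induced, under conjugation by $K_\ell$, from the invariant measures on the corresponding subsets of the groups $H(\mathbb Z_\ell)$.

The lattice $\Lambda_1$ is a sum of unimodular planes. It therefore has a proper similitude whose multiplier $u$ is a non-square unit. Conjugation by this similitude is an automorphism of $H$ over $\mathbb Z_\ell$ that is geometrically inner. It preserves these subsets and their measures, and it rescales the eigenplane by $u$. Since $\ell$ is odd and ramifies in $k$, the unit $u$ is not a norm. The two isometry classes are thus interchanged, and $\theta=1/2$. $\square$

Let $\delta_\infty$ be the probability density proportional to $|D|^{1/2}$ on the elliptic region for $\nu=1$, extended by zero. It is continuous, and it describes the image of Haar measure on the compact spin group. For $\nu=m$, write $\delta_\infty(c)$ for its value after division of $t_\pm$ by $\sqrt m$.

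Put $Q=(\log p)^{b}$, for a fixed $b>\max(2,b_0)$. Write $\mathfrak m_w(c)$ for the mass of the class with invariants $c$. It is zero if there is no such class in $G(\mathbb Q)$.

**Corollary 2.5.4.** *There is a constant $C_w>0$, independent of $\Omega$, such that, uniformly for typical $c$,*
$$\mathfrak m_w(c)=(1+o(1))\,C_w\,p^{n/2}\,\delta_\infty(c)\prod_{\ell\le Q}\delta_\ell(c).$$

**Proof.** If some $\delta_\ell(c)$ vanishes, then $\ell$ is bounded by Proposition 2.2.2.c), and both sides are zero. Otherwise, the class meets $G(\mathbb Q_\ell)$ for every $\ell$. It has a rational point in the quasi-split inner form [K82, Theorem 4.1]. Its torus is elliptic over $\mathbb R$ and transfers to $G$ everywhere locally, hence globally [K92, Lemma 14.1]. So $\gamma_0$ exists.

Insert Propositions 2.3.1.b) and 2.5.3 into (4). For $\ell>Q$, the quotient $\delta_\ell/L_\ell(1,\sigma_c)$ is $1$, except at $O(\log p)$ primes, where it is $1+O(1/Q)$. Finally, (5) and partial summation give $\prod_{\ell>Q}L_\ell(1,\sigma_c)=1+o(1)$. $\square$

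### 2.6. The asymptotic formula

Define
$$\beta^\pm_\ell(w,p)=\int_{\Omega^\pm(\mathbb Z_\ell)}\delta_\ell,\qquad\beta^\pm_\infty=\int_{\Omega^\pm(\mathbb R)}\delta_\infty,$$
where the real integral is taken for $\nu=1$. These are the local densities of $t_\pm$ at zero. We put
$$c_M(p)=\frac1{j\,\#\mathcal W}\sum_{w\in\mathcal W}\frac1{\sqrt{a(w)}}\sum_\pm\beta_\infty^\pm\prod_{\ell\ne p}\beta^\pm_\ell(w,p).\tag{6}$$

For large $\ell$, define functions $u'_\ell$ and $u''_\ell$ on $\Omega(\mathbb F_\ell)$ as follows. Where $D\ne0$, both are $L_\ell(1,\sigma_c)-1$. Where $D=0$, they are $-C/\ell$ and $C/\ell$, respectively, for a large constant $C$. By Proposition 2.2.2,
$$0<1+u'_\ell\le\delta_\ell\le1+u''_\ell.\tag{7}$$
Both functions are $O(1/\ell)$. Their means are $O(\ell^{-3/2})$, by statement i) of Section 2.5 and because $D$ vanishes on a proportion $O(1/\ell)$ of the points. In particular, $\beta_\ell^\pm=1+O(\ell^{-3/2})$, and the products in (6) converge uniformly in $p$.

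Multiplication by a central unit $u$ changes $m$ into $u^2m$ and $t_\pm$ into $ut_\pm$. For fixed $\ell$, there are hence only finitely many functions $\delta_\ell$, up to rescaling the coordinates by units. Moreover, $\beta_\ell^\pm(w,p)$ depends on $p$ only through its class in $\mathbb Z_\ell^*/(\mathbb Z_\ell^*)^2$.

**Lemma 2.6.1.** *Summing over the regular integral points of $\Omega$, one has*
$$\sum_c\delta_\infty(c)\prod_{\ell\le Q}\delta_\ell(c)=\Big(\prod_{\ell\ne p}\int_{\Omega(\mathbb Z_\ell)}\delta_\ell+o(1)\Big)\sum_c\delta_\infty(c).$$

**Proof.** Fix a large number $Q_0$. For $\ell\le Q_0$, the function $\delta_\ell$ is bounded and locally constant outside a closed null set of $\Omega(\mathbb Z_\ell)$. It can thus be enclosed between nonnegative periodic functions with arbitrarily close means. Similarly, enclose $\delta_\infty$ between step functions. These choices are uniform in $p$, and the non-regular points are negligible.

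In view of (7), it remains to average
$$\varphi\prod_{Q_0<\ell\le Q}(1+u_\ell)$$
over a box with all sides $\gg\sqrt p$. Here, $u_\ell$ is $u_\ell'$ or $u_\ell''$, and $\varphi$ has a fixed period composed of primes up to $Q_0$. Expand the product as $\sum_du_d$, over squarefree $d$. Then $|u_d|\le C_1^{\omega(d)}/d$, for a constant $C_1$ and with $\omega(d)$ the number of prime factors.

For $d\le p^{1/4}$, the average of $\varphi u_d$ differs from its mean over a full period by $O(C_1^{\omega(d)}p^{-1/2})$. The sum of these errors tends to zero. For the other $d$, put $\xi=1/(2b)$. Their total contribution, to the average or to the mean, is
$$\ll p^{-\xi/4}\prod_{\ell\le Q}(1+C_1\ell^{\xi-1})\le p^{-\xi/4}\exp\big(O(\sqrt{\log p})\big)=o(1).$$
By the Chinese remainder theorem, the average is therefore the mean of $\varphi$ times $1+O(Q_0^{-1/2})$, up to $o(1)$. Now let the approximations become exact, and let $Q_0\to\infty$. $\square$

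**Theorem 2.6.2.** *The assertions of Theorem A hold, with $c_M(p)$ given by (6).*

**Proof.** *First step.* The count.

By Proposition 2.4.1 and Lemma 2.5.2, the atypical points of $\Omega$ contribute $O(p^{n/2-1/8+\varepsilon})$ times the number of elliptic integral points of $\Omega$. The same bound holds for their contribution to the right side of Corollary 2.5.4, since $\prod_{\ell\le Q}\delta_\ell\ll(\log Q)^{O(1)}$. We may thus sum Corollary 2.5.4 by means of Lemma 2.6.1.

For $\Omega=\mathbb A^g$, all local integrals are $1$, and $\sum\delta_\infty(c)\sim m^{j/2}p^{g-j}$. For $\Omega=\Omega^\pm$, one has $\sum\delta_\infty(c)\sim\beta_\infty^\pm m^{(j-1)/2}p^{g-j}$. The constant $C_w$ cancels in the quotient. Together with (3), this gives
$$\sum_{c\in\Omega^\pm}\mathfrak m_w(c)=\frac{p^n}{\sqrt{a(w)p}}\Big(\beta_\infty^\pm\prod_{\ell\ne p}\beta_\ell^\pm(w,p)+o(1)\Big).$$

By (1) and (2), all these classes are sporadic. The other sporadic classes contribute $O(p^{n-1+\varepsilon})$, according to Theorem 2.4.2. So does $\Omega^+\cap\Omega^-$, which contains $O(p^{n/2-1})$ classes. Finally, $\mathcal S\setminus\mathcal S^\circ$ has $O(p^{n-1})$ points. Lemma 2.1.1 and (3) now yield the asymptotic formula.

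*Second step.* The constant.

The upper bound for $c_M(p)$ is clear. For the lower bound, we use the term with $w=1$ and the sign $+$. Let $\ell\ne p$. The two hyperbolic planes in $\Lambda_\ell$ contain orthogonal vectors with $q(v_1)=1$ and $q(v_2)=p$. Their Clifford product lies in $K_\ell$ and has $\nu=p$.

Multiply it by a general element of $\mathrm{Spin}(\langle v_1,v_2\rangle^\perp)(\mathbb Q_\ell)$ close to $1$. The result is a regular element of $K_\ell$ with $t_+=0$. Near its image, $\delta_\ell$ is positive, so $\beta_\ell^+(1,p)>0$. Each of these factors takes finitely many values, and the product converges uniformly. As $\beta_\infty^+>0$, it follows that $c_M(p)\gg1$.

Truncating the products shows that $c_M$ is a uniform limit of periodic functions of $p$, up to a term tending to zero. By Dirichlet's theorem, it has a mean value. $\square$

## 3. Sporadic primes of surfaces over $\mathbb Q$

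We consider three linear families of equations.

i) Quartic surfaces, with $M=\langle4\rangle$.

ii) Double planes $W^2=f_6(X_0,X_1,X_2)$, with $M=\langle2\rangle$.

iii) Quartic surfaces containing the line $X_0=X_1=0$, with $M=\left(\begin{smallmatrix}4&1\\1&-2\end{smallmatrix}\right)$ and $h$ the hyperplane class.

For an integral equation $S$, let $\pi_{\rm sp}(S,B)$ be the number of odd primes $p\le B$ at which the equation defines a smooth sporadic surface. If $S$ has geometric Picard rank $r$, then $\tau(S_{\mathbb F_p})=\tau_S(p)$, so this agrees with the notion of the introduction.

**Theorem 3.1.** *In any of these families, let $S$ be uniformly distributed among the equations with integer coefficients in $[-H,H]$, and let $B\to\infty$.*

a) *If $H/B\to\infty$, then the mean of $\pi_{\rm sp}(S,B)$ is asymptotic to $2\overline c_M\sqrt B/\log B$.*

b) *If $H/B^2\to\infty$, then $\pi_{\rm sp}(S,B)\log B/\sqrt B$ tends to $2\overline c_M$ in probability.*

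c) *In the families* i) *and* ii)*, for $H\ge B$, the mean number of primes $p\le B$ with smooth reduction of geometric Picard rank at least $6$ is bounded.*

**Proof.** In each case, the smooth equations modulo a connected group of coordinate changes and rescalings form a dense open substack of $\mathcal F_M$. By Lang's theorem, the uniform measure on smooth equations over $\mathbb F_p$ induces the weighted counting measure on that substack. Both the singular equations and the complement of the substack have proportion $O(1/p)$. By Theorem A, the proportion of sporadic equations modulo $p$ is therefore
$$\pi_p=\frac{c_M(p)+o(1)}{\sqrt p}.$$
Partial summation gives $\sum_{p\le B}\pi_p\sim2\overline c_M\sqrt B/\log B$. Call this sum $\Sigma$.

A residue class of equations modulo $d\le H$ has its expected probability, up to a factor $1+O(d/H)$. Taking $d=p$ proves a). Taking $d=pp'$, for distinct primes $p,p'\le B$, shows that the variance is $O(\Sigma+\Sigma^2B^2/H)$. Chebyshev's inequality then gives b).

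For c), apply Theorem B.b) with $k=2$, and note that $\sum_pp^{-3/2+\varepsilon}$ converges. $\square$
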